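\documentclass[a4paper,12pt]{article}
\usepackage[totalwidth=500pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\renewcommand{\phi}{\varphi}
\newcommand{\B}{\mathcal{B}}
\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\sPol}{\mathrm{sPol}}

\title{QCSP on transitive templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the quantified constraint satisfaction problem $\QCSP(\B)$ for all finite structures $\B$ with a transitive automorphism group, and more generally for those in which positive Horn logic defines no proper non-empty subset. The signature is arbitrary and $\B$ need not be a core. We obtain a trichotomy, with decidable criteria: $\QCSP(\B)$ is in P, is NP-complete or is Pspace-complete. The last case is that of exponentially generated powers, so the conclusion of the Chen Conjecture, false in general, holds throughout this class. For arbitrary finite templates, we show that any failure of the trichotomy requires a certain canonical definable subset to be proper and non-empty. Finally, one orbit is the limit: every finite-domain QCSP is polynomial-time equivalent to one whose template has at most two orbits.
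\end{abstract}

\section{Introduction}

For a fixed finite \emph{template} $\B$, the \emph{quantified constraint satisfaction problem} $\QCSP(\B)$ asks whether a given positive Horn sentence (one built from atoms with $\wedge$, $\exists$ and $\forall$) holds in $\B$. Forbidding $\forall$ gives $\CSP(\B)$, which is always in P or NP-complete, by the theorem of Bulatov and Zhuk \cite{Bulatov,ZhukCSP}.

In his classification for partially reflexive forests, Martin \cite{Forests} suggested that every $\QCSP(\B)$ might be in P, NP-complete or Pspace-complete. Chen \cite{Meditations} proposed an algebraic explanation for templates with all constants: membership in NP when the polymorphisms have \emph{polynomially generated powers} (PGP), and Pspace-completeness otherwise. Zhuk proved that the only alternative to PGP is \emph{exponentially generated powers} (EGP) \cite{ZhukGap}, and that PGP makes the QCSP equivalent to a CSP, even without constants \cite{ZhukPGP}. The hardness half of the \emph{Chen Conjecture}, however, fails under standard complexity assumptions. Zhuk and Martin \cite{Monsters} found QCSPs complete for co-NP, DP and $\Theta_2^{\mathrm P}$. Zhuk \cite{ZhukPi2} added $\Pi_2^{\mathrm P}$, and proved that every finite-domain QCSP is in $\Pi_2^{\mathrm P}$ or is Pspace-complete.

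It remains to understand where the trichotomy does hold. It holds for Boolean templates \cite{Schaefer}, and for conservative templates, which contain all unary relations \cite{Monsters}. Without constants, much less is known on larger domains. One cannot pass to a core, as one does for the CSP, because this changes the range of the universal quantifier. Results have therefore come one family of graphs at a time, often with NP-hardness in place of Pspace-hardness, as for forests \cite{Forests} and cycles \cite{Cycles}.

In this paper we treat templates at the opposite extreme from those with constants. Call $\B$ \emph{transitive} if its automorphism group is transitive, and \emph{weakly transitive} if its only subsets definable in positive Horn logic are $\emptyset$ and $B$. Transitive templates are weakly transitive. They include all vertex-transitive digraphs, with or without loops, and all translation-invariant constraint languages over a finite group. We prove the trichotomy for all weakly transitive templates. All three cases occur, for example with an edge, two disjoint triangles and one triangle. The separating condition is simple. A proper non-empty set $P\subset B$ is \emph{dictated} if, for every surjective polymorphism $f$, whether $f(u_1,\ldots,u_k)$ lies in $P$ depends on only one of the arguments. The Pspace-complete cases are those with a dictated set.

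Our method is to study \emph{separable} pairs. These are the pairs $(a,b)$ such that each surjective polymorphism has a coordinate in which no preimage of $a$ agrees with a preimage of $b$. The notion grows out of Zhuk's criteria for EGP \cite{ZhukGap}, and a separable pair exists exactly in the EGP case. Different pairs may be separated by different coordinates, and a polymorphism need not fix any element. The main step, Lemma~\ref{lem:decouple}, overcomes this: an obstruction formed by separable pairs can be replaced by one whose pairs are all separated together. We combine this with Rosenberg's description of maximal clones \cite{Rosenberg} to find a dictated set, and from that we simulate quantified not-all-equal satisfiability. The same lemma gives a result for all templates. Define the \emph{sink} of $\B$ to be the set of elements that belong to no separable pair. We show that an empty sink forces Pspace-completeness.

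The closest algebraic precedent is Szendrei's classification of finite \emph{simple} surjective algebras without proper subalgebras \cite{Szendrei}, which also rests on Rosenberg's theorem. Our algebras need not be simple. Dictated sets are related to the strongly abelian images that are known to cause exponential growth \cite{KKS}. The special case in which all surjective polymorphisms are essentially unary was shown Pspace-complete in \cite{BBCJK}. That case includes the reflexive cycles of length at least four \cite{LLP}.

After the preliminaries, we develop separable sets in Section~\ref{sec:sep}. The cases in NP are in Section~\ref{sec:easy} and the Pspace-complete cases in Section~\ref{sec:hard}. Section~\ref{sec:orbits} makes the classification explicit for vertex-transitive digraphs and for primitive groups, and then turns to two orbits. Our main results follow; the structure $\B^\sharp$ is a fixed power of $\B$ with some constants, defined in the next section.

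\begin{theorem}[Transitive Trichotomy]
\label{thm:main}
Let $\B$ be a weakly transitive finite template.
\begin{enumerate}
\item If $\B$ has a dictated set, then $\B$ has EGP and $\QCSP(\B)$ is Pspace-complete.
\item Otherwise $\B$ has PGP and is collapsible. In this case $\QCSP(\B)$ is in P if $\B^\sharp$ has a Siggers polymorphism, and is NP-complete if it does not.
\end{enumerate}
Given $\B$, it is decidable which of these conditions holds.
\end{theorem}
\begin{proof}
A dictated set $P$ makes every pair in $P\times(B\setminus P)$ separable, so the first part follows from Propositions~\ref{prop:pgp} and~\ref{prop:nae}. If there is no dictated set, then there is no separable pair, by Proposition~\ref{prop:find}, and we apply Propositions~\ref{prop:pgp} and~\ref{prop:collapse}. Decidability follows from Lemma~\ref{lem:decide}, since the Siggers condition can be checked by exhaustive search.
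\end{proof}

\begin{theorem}[Sinks]
\label{thm:sink}
Let $\B$ be any finite template. Its sink $Z$ is positive Horn definable. If $Z=B$, then $\QCSP(\B)$ is in P or is NP-complete. If $Z=\emptyset$, then $\QCSP(\B)$ is Pspace-complete.
\end{theorem}
\begin{proof}
Combine Corollary~\ref{cor:definable} with Propositions~\ref{prop:pgp} and~\ref{prop:sink}.
\end{proof}

\begin{theorem}[Two Orbits]
\label{thm:two}
For every finite template $\B$ there is a finite template $\widehat{\B}$, whose automorphism group has at most two orbits, such that $\QCSP(\B)$ and $\QCSP(\widehat{\B})$ are polynomial-time equivalent.
\end{theorem}
\noindent This is proved in Section~\ref{sec:two}. In particular, all the exceptional complexities of \cite{Monsters,ZhukPi2} already occur with two orbits.

\section{Preliminaries and definitions}

A template $\B$ has finitely many relations and domain $B=[n]:=\{1,\ldots,n\}$, where $n\geq 2$. We view a sentence as a game between the players Universal and Existential. Equality atoms are allowed, but can be removed from an input. If a universal variable is equated with an earlier variable, the sentence is false; otherwise we substitute the earlier variable for the later. \emph{Definable} always means definable by a positive Horn formula without parameters. Adding finitely many definable relations to $\B$ does not change the complexity of its QCSP, which is always in Pspace.

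A \emph{polymorphism} is a homomorphism $\B^k\to\B$, and $\sPol(\B)$ is the set of surjective ones. If $f\in\sPol(\B)$ is $k$-ary and $g_1,\ldots,g_k\in\sPol(\B)$, we write $f\langle g_1,\ldots,g_k\rangle$ for their composition on disjoint blocks of variables. This is again in $\sPol(\B)$, and its coordinate $(j,i)$ is coordinate $i$ of the $j$th block. We use the following without further comment.

\begin{theorem*}[B\"orner et al.\ \cite{BBCJK}]
A relation on $B$ is definable in $\B$ iff it is preserved by every member of $\sPol(\B)$.
\end{theorem*}

The template has \emph{PGP} if $B^m$ is generated under the polymorphisms by polynomially many tuples, and \emph{EGP} if exponentially many are needed. It is \emph{collapsible} \cite{Chen} if there are $k$ and $a\in B$ with the following property. A sentence is true provided that Existential wins whenever Universal announces fewer than $k$ variables in advance and plays $a$ at all his others.

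Let $\B^\sharp$ be the direct power of $\B$ whose elements are the functions $B^n\to B$, expanded by $n$ singleton unary relations, one for each projection. A \emph{Siggers} operation is a $4$-ary operation satisfying $s(a,r,e,a)=s(r,a,r,e)$. The CSP of a finite structure is in P if it has a Siggers polymorphism and is NP-complete otherwise \cite{Bulatov,ZhukCSP}; this form of the criterion uses \cite{KMM}.

\begin{theorem*}[Zhuk \cite{ZhukPGP}]
If $\B$ has PGP, then $\QCSP(\B)$ and $\CSP(\B^\sharp)$ are polynomial-time equivalent.
\end{theorem*}

A \emph{loop} is a pair $(a,a)$, and a relation is \emph{full} if it contains all tuples of its arity. A binary relation $E$ on $B$ is \emph{linked} if the bipartite graph that it defines between two copies of $B$ is connected. In particular, both its projections are then $B$.

\section{Separable sets}
\label{sec:sep}

Let $f\in\sPol(\B)$ be $k$-ary and let $W\subseteq B^2$. The \emph{pull-back} of $W$ to the coordinate $j$ is
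\[ f_j^*W:=\{(u_j,v_j): u,v\in B^k,\ (f(u),f(v))\in W\}. \]
The coordinate $j$ \emph{separates} $W$ if $f_j^*W$ contains no loop. We call $W$ \emph{separable} if every member of $\sPol(\B)$ has a coordinate that separates it. Subsets of separable sets are separable. A separable set contains no loop, as the identity map shows. A proper non-empty set $P$ is dictated iff $P\times(B\setminus P)$ is separable.

Let $\sigma$ be the set of pairs $(a,b)$ such that $\{(a,b)\}$ is \textbf{not} separable. This relation is reflexive and symmetric, and the sink is $Z=\{y:\forall x\ \sigma(y,x)\}$.

\begin{lemma}
\label{lem:pull}
If $W$ is separable and $f\in\sPol(\B)$, then $f_j^*W$ is separable for some $j$.
\end{lemma}
\begin{proof}
Suppose not. For each $j$ choose $g_j\in\sPol(\B)$, none of whose coordinates separates $f_j^*W$. Consider a coordinate $(j,i)$ of $F:=f\langle g_1,\ldots,g_k\rangle$. There are $p,q$ with $p_i=q_i$, and $u,v$ with $(f(u),f(v))\in W$, such that $g_j(p)=u_j$ and $g_j(q)=v_j$. Since the other $g_l$ are surjective, $p$ and $q$ extend to inputs of $F$ whose values are $f(u)$ and $f(v)$. These inputs agree at $(j,i)$. Hence no coordinate of $F$ separates $W$, a contradiction.
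\end{proof}

\begin{corollary}
\label{cor:definable}
For each $m$, the relation
\[ C_m:=\{(x_1,y_1,\ldots,x_m,y_m):\{(x_1,y_1),\ldots,(x_m,y_m)\}\text{ is not separable}\} \]
is definable. In particular, so are $\sigma=C_1$ and the sink.
\end{corollary}
\begin{proof}
Suppose that $f\in\sPol(\B)$ maps $k$ tuples to a tuple whose pairs form a separable set $W$. The pairs of the $j$th input tuple lie in $f_j^*W$. By Lemma~\ref{lem:pull}, one of the inputs is therefore outside $C_m$.
\end{proof}

Fix a finite digraph $\mathcal G$ and a subset $U$ of its vertex set $G$. We say that $W\subseteq B^2$ \emph{blocks} an assignment $a:U\to B$ if every extension of $a$ to $G$ sends some edge of $\mathcal G$ into $W$.

\begin{lemma}
\label{lem:decouple}
If $B^2\setminus\sigma$ blocks some assignment, then some separable set blocks some assignment.
\end{lemma}
\begin{proof}
The set $B^2\setminus\sigma$ is a union of separable singletons. Let $m$ be least such that a union $W_1\cup\cdots\cup W_m$ of $m$ separable sets blocks an assignment, say $a$. The empty set blocks nothing, so $m\geq 1$. Suppose that $m\geq 2$.

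By minimality, $W_1\cup W_2$ is not separable. Choose a $k$-ary $f\in\sPol(\B)$, none of whose coordinates separates it. For each $i$, use Lemma~\ref{lem:pull} to choose $j(i)$ with $f^*_{j(i)}W_i$ separable. The coordinate $j(i)$ separates $W_i$, so $j(1)\neq j(2)$. Consequently, for every $j$, the set
\[ V_j:=\bigcup\{f_j^*W_i: j(i)=j\} \]
is a union of fewer than $m$ separable sets, and blocks no assignment.

As $f$ is surjective, we may write $a=f(a_1,\ldots,a_k)$ with $a_j:U\to B$. Extend each $a_j$ to a map $e_j:G\to B$ that sends no edge into $V_j$. Then $e:=f(e_1,\ldots,e_k)$ extends $a$, so it sends some edge into some $W_i$. But then $e_{j(i)}$ sends that edge into $f_{j(i)}^*W_i\subseteq V_{j(i)}$, a contradiction.
\end{proof}

\section{Templates in NP}
\label{sec:easy}

We first consider templates with no separable pair. The operations in the next lemma are of the kind used for collapsibility and its generalisations in \cite{Chen,CMMZ}.

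\begin{lemma}
\label{lem:hubie}
If $\sigma$ is full, then there are a $k$-ary $f\in\sPol(\B)$ and $c_1,\ldots,c_k\in B$ such that, for every $j$, the operation $f$ remains surjective when its $j$th argument is fixed to $c_j$.
\end{lemma}
\begin{proof}
We show, by induction on the non-empty set $S\subseteq B$, that $f$ and the $c_j$ can be chosen so that each of these $k$ restrictions has $S$ in its image. For a singleton $S$, take the identity map.

Suppose that $f$ and the $c_j$ serve for $S$, and let $b=f(v)$ be a further element. As $(c_j,v_j)\in\sigma$, there is $g_j\in\sPol(\B)$, none of whose coordinates separates this pair. So for each coordinate $i$ of $g_j$ there is $d_{j,i}$ such that $g_j$, with its $i$th argument fixed to $d_{j,i}$, attains both $c_j$ and $v_j$. Then $f\langle g_1,\ldots,g_k\rangle$ and the $d_{j,i}$ serve for $S\cup\{b\}$.
\end{proof}

The next statement sharpens the gap theorem of \cite{ZhukGap} into the form that we need.

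\begin{proposition}
\label{prop:pgp}
If $\sigma$ is not full, then $\B$ has EGP. If $\sigma$ is full, then $\B$ has PGP, and so $\QCSP(\B)$ is in P or is NP-complete according as $\B^\sharp$ does or does not have a Siggers polymorphism.
\end{proposition}
\begin{proof}
Let $(a,b)$ be separable. Consider the $2^{m-n}$ tuples $t\in B^m$ that begin with $1,\ldots,n$ and continue in $\{a,b\}$. If $t=f(t_1,\ldots,t_k)$ for a polymorphism $f$ and generators $t_j$, then $f$ is surjective, and so has a coordinate $j$ that separates $(a,b)$. No entry of $t_j$ then occurs both at a position where $t$ is $a$ and at one where $t$ is $b$. Thus $t$ is determined by $t_j$ and a subset of $B$, and at least $2^{m-2n}$ generators are needed.

Now let $\sigma$ be full, and take $f,c_1,\ldots,c_k$ from Lemma~\ref{lem:hubie}. A \emph{run} of a tuple is a maximal interval on which it is constant. Suppose that $t$ has at least $2k$ runs. Choose one preimage under $f$ for the value on each run, in such a way that the preimages for runs $2j-1$ and $2j$ both have $c_j$ in coordinate $j$. This writes $t=f(t_1,\ldots,t_k)$, where every $t_j$ has fewer runs than $t$. Hence $B^m$ is generated by the polynomially many tuples with fewer than $2k$ runs. The claim about complexity follows from the theorems quoted in the preliminaries.
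\end{proof}

\begin{proposition}
\label{prop:collapse}
If $\B$ is weakly transitive and $\sigma$ is full, then $\B$ is collapsible.
\end{proposition}
\begin{proof}
For each $b$, the non-empty set $\{g(b,\ldots,b):g\in\sPol(\B)\}$ is preserved by $\sPol(\B)$, so it is $B$. Take $f$ and the $c_j$ from Lemma~\ref{lem:hubie}, and choose $g_j\in\sPol(\B)$ with $g_j(1,\ldots,1)=c_j$. Then $f':=f\langle g_1,\ldots,g_k\rangle$ remains surjective when any one argument is fixed to $1$. Put $b:=f'(1,\ldots,1)$ and choose $g\in\sPol(\B)$ with $g(b,\ldots,b)=1$. The operation $F:=g\langle f',\ldots,f'\rangle$, of arity $l$ say, has the same property as $f'$, and also $F(1,\ldots,1)=1$.

We finish with Chen's argument \cite{Chen}. Say that Existential \emph{wins on} a set $I$ of universal variables if she wins when Universal must play $1$ outside $I$. Let $x_1,\ldots,x_l\in I$ be distinct, and suppose that she wins on each $I\setminus\{x_j\}$. To win on $I$, she runs these $l$ games in parallel. She replaces each move of Universal by a preimage under $F$, choosing $(1,\ldots,1)$ outside $I$, and a preimage with $j$th entry $1$ at $x_j$. She replies by applying $F$ to her $l$ replies. By induction, winning on all sets of size less than $l$ implies that the sentence is true.
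\end{proof}

\section{Hard cases}
\label{sec:hard}

\subsection{Templates with a dictated set}

Let $\mathcal N_q$ be the structure on $[q]$ with the ternary not-all-equal relation. For $q\geq 2$, $\QCSP(\mathcal N_q)$ is Pspace-complete. For $q=2$ it is quantified not-all-equal $3$-satisfiability \cite{Schaefer}, and for $q\geq 3$ it contains quantified $q$-colouring \cite{BBCJK}. The following result does not need any transitivity.

\begin{proposition}
\label{prop:nae}
If $\B$ has a dictated set, then $\QCSP(\B)$ is Pspace-complete.
\end{proposition}
\begin{proof}
For a partition $\pi$ of $B$, let $W_\pi$ be the set of pairs whose entries lie in different blocks. Call $\pi$ \emph{dictated} if $W_\pi$ is separable. Let $q$ be the greatest number of blocks in a dictated partition, so that $q\geq 2$. Let $\Pi$ be the set of dictated partitions with $q$ blocks.

Take $f\in\sPol(\B)$ and $\pi\in\Pi$. By Lemma~\ref{lem:pull}, there is a coordinate $j=j(\pi)$ with $f_j^*W_\pi$ separable. The block of $f(u)$ is then a function of $u_j$, and this function takes all $q$ values. Its fibres form a partition $\pi^f$ such that
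\begin{equation}
\label{eq:dict}
f(u),f(v)\text{ lie in one block of }\pi\iff u_j,v_j\text{ lie in one block of }\pi^f.
\end{equation}
Thus $W_{\pi^f}=f_j^*W_\pi$, and $\pi^f\in\Pi$. Since $f$ is surjective, the pair $(j(\pi),\pi^f)$ determines $\pi$.

We claim that any blocks $P_1,\ldots,P_m$ of distinct partitions $\pi_1,\ldots,\pi_m\in\Pi$ have a common element. This is clear for $m\leq 1$, and we argue by induction. The common refinement of $\pi_1$ and $\pi_2$ has more than $q$ blocks. So there is $f\in\sPol(\B)$, none of whose coordinates separates $W_{\pi_1}\cup W_{\pi_2}$, and for this $f$ we have $j(\pi_1)\neq j(\pi_2)$. For each coordinate $j$, the partitions $\pi_i^f$ with $j(\pi_i)=j$ are therefore fewer than $m$ in number, and they are distinct. By induction, we may choose $u_j$ in all their blocks that correspond to the $P_i$. Then $f(u)\in P_1\cap\cdots\cap P_m$, as claimed.

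Number the blocks of each $\pi\in\Pi$. By the claim, the map $h:B\to[q]^\Pi$ that records the blocks of an element is surjective. Let $N$ be the set of triples that are not contained in a block of any $\pi\in\Pi$. By (\ref{eq:dict}), $N$ is preserved by $\sPol(\B)$, so it is definable. Moreover, $N$ is exactly the preimage under $h$ of the relation of the power $\mathcal N_q^{\,\Pi}$. Hence $(B;N)$ and $\mathcal N_q^{\,\Pi}$ satisfy the same equality-free sentences. A positive Horn sentence holds in a power of $\mathcal N_q$ iff it holds in $\mathcal N_q$. Thus $\QCSP(\mathcal N_q)$ reduces to $\QCSP(\B)$.
\end{proof}

\begin{lemma}
\label{lem:decide}
It is decidable whether a given subset of a given template is dictated.
\end{lemma}
\begin{proof}
If a proper non-empty set $P$ is not dictated, then for some $f\in\sPol(\B)$ the indicator function of $f^{-1}(P)$ depends on two coordinates. Choose four points witnessing this, together with one preimage of each element of $B$. Identify any two coordinates that are equal on all these $n+4$ points. The resulting polymorphism is still surjective, still shows that $P$ is not dictated, and has arity at most $n^{n+4}$.
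\end{proof}

\subsection{Finding a dictated set}

We use Rosenberg's theorem in the following form (see also \cite{Lau}).

\begin{theorem*}[Rosenberg \cite{Rosenberg}]
For every clone on $B$, other than the clone of all operations, there is a relation $\varrho$ of one of the following kinds that is preserved by the whole clone.
\begin{enumerate}
\item[(R1)] A bounded partial order, the graph of a fixed-point-free permutation of prime order, or an equivalence relation that is neither equality nor full.
\item[(R2)] The relation $x+y=u+v$ of an elementary abelian $p$-group on $B$.
\item[(R3)] A central relation. Such a relation is not full, and its centre $\{c:\forall\overline x\ \varrho(c,\overline x)\}$ is non-empty.
\item[(R4)] An $\ell$-regular relation, with $\ell\geq 3$. Such a relation arises from a non-empty family of equivalence relations, each with exactly $\ell$ classes. It consists of the $\ell$-tuples that have, for every $\theta$ in the family, two $\theta$-equivalent entries.
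\end{enumerate}
\end{theorem*}

We also need a classical lemma of Yablonskii (see \cite{Lau}), whose proof is short.

\begin{lemma}
\label{lem:yab}
Let $\ell\geq 3$, and let $g:B^k\to[\ell]$ be surjective and depend on at least two coordinates. Then there are $\ell$ points, with distinct values under $g$, that have at most $\ell-1$ distinct entries in each coordinate.
\end{lemma}
\begin{proof}
We may assume that $g(\cdot,c)$ is non-constant for some $c\in B^{k-1}$. We look for points $(x,d)$, $(x,c)$ and $(x',c)$ with three distinct values. If $g(\cdot,c)$ omits a value, let $(x,d)$ attain it, and choose $x'$ with $g(x',c)\neq g(x,c)$. If $g(\cdot,c)$ is surjective, choose $(x,d)$ with $g(x,d)\neq g(x,c)$, which is possible as $g$ depends on a second coordinate. Then choose $x'$ to give a third value. In both cases the three points have at most two distinct entries in each coordinate. Add a preimage of each of the other $\ell-3$ values.
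\end{proof}

\begin{lemma}
\label{lem:linked}
If $\B$ is weakly transitive and defines a linked binary relation $E$ that is not full, then $\B$ has a dictated set.
\end{lemma}
\begin{proof}
Put $E_0:=E$, and let $E_{i+1}$ relate two elements when they have a common out-neighbour in $E_i$. These relations are definable. Since $E_1$ is reflexive, symmetric and connected, they are eventually full. Replace $E$ by the last one that is not full. Any two elements now have a common out-neighbour. The definable set $\{y:\forall x\ E(x,y)\}$ is not $B$, and so is empty. Hence there is a least $h$ such that some $h$ elements have no common out-neighbour, and $3\leq h\leq n$.

Let $R$ be the set of $h$-tuples that have a common out-neighbour. It is definable and not full, and it contains every tuple with a repeated entry. The clone of operations preserving $R$ therefore contains $\sPol(\B)$, as well as all operations with at most two values. It is not the clone of all operations. Indeed, the $h$ tuples with one entry $2$ and the others $1$ belong to $R$, and a suitable $h$-ary operation maps them to any prescribed tuple. Take $\varrho$ from Rosenberg's theorem. It is preserved by $\sPol(\B)$, and so is definable.

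A relation of kind (R1) contains a pair that is not a loop, and a unary map with at most two values sends this pair outside the relation. For kind (R2), as $n\geq 3$, we may choose non-zero $u,v$ with $u+v\neq 0$. The map that sends $0$ to $u$, and everything else to $0$, takes $(0,u+v,u,v)$ outside $\varrho$. For kind (R3), the centre would be a proper non-empty definable set. So $\varrho$ is $\ell$-regular.

Let $\theta$ belong to its family, and let $f\in\sPol(\B)$. Suppose that the $\theta$-class of $f(u)$ depends on two coordinates. Lemma~\ref{lem:yab} gives $\ell$ points whose entries in each coordinate form a tuple with a repetition, hence a tuple of $\varrho$. Their images under $f$ are pairwise $\theta$-inequivalent, and so form a tuple outside $\varrho$. This is impossible. Thus every $\theta$-class is dictated.
\end{proof}

\begin{proposition}
\label{prop:find}
If $\B$ is weakly transitive and $\sigma$ is not full, then $\B$ has a dictated set.
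\end{proposition}
\begin{proof}
If the reflexive graph $\sigma$ is connected, then it is linked, and Lemma~\ref{lem:linked} applies.

Otherwise, let $\mathcal G$ be the directed path with $n$ edges, and let $U$ consist of its two ends. The set $B^2\setminus\sigma$ blocks any assignment that puts the ends in different components of $\sigma$. By Lemma~\ref{lem:decouple}, there are a separable $W$ and $a,b\in B$ such that every sequence of $n$ steps from $a$ to $b$ has a step in $W$. Let $P$ be the set of elements reachable from $a$ by steps outside $W$. Each of them is reachable in exactly $n$ such steps, because $W$ has no loops. Hence $a\in P$ and $b\notin P$. Finally, $P\times(B\setminus P)\subseteq W$, so $P$ is dictated.
\end{proof}

\subsection{Templates with an empty sink}

We now drop weak transitivity. For this subsection only, we need Zhuk's hardness theorem for what he calls a \emph{mighty tuple I}.

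\begin{theorem*}[Zhuk \cite{ZhukPi2}]
Let $z\in B^n$, $\delta\in B^k$ and $\alpha\in B^m$ be parameters, with $m\geq 1$. Suppose that
\[ \Delta^z\subseteq B^k,\qquad D^{z,\delta},\,X^{z,\delta},\,Y^{z,\delta}\subseteq B,\qquad Q^{z,\delta,\alpha}\subseteq B^2 \]
are each defined by a positive Horn formula, with the parameters as further free variables, and that the following hold.
\begin{enumerate}
\item[(M1)] For every $z$, the set $\Delta^z$ is non-empty.
\item[(M2)] For all $z$, $\delta\in\Delta^z$ and $\alpha$, the relation $Q^{z,\delta,\alpha}$ is an equivalence relation on $D^{z,\delta}$. It has just one class when $\alpha$ is a constant tuple.
\item[(M3)] For all $z$ and $\delta\in\Delta^z$, both $X^{z,\delta}$ and $Y^{z,\delta}$ are classes of $\bigcap_\alpha Q^{z,\delta,\alpha}$.
\item[(M4)] For some $z$, we have $X^{z,\delta}\neq Y^{z,\delta}$ for every $\delta\in\Delta^z$.
\end{enumerate}
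Then $\QCSP(\B)$ is Pspace-hard.
\end{theorem*}

\begin{proposition}
\label{prop:sink}
If the sink of $\B$ is empty, then $\QCSP(\B)$ is Pspace-complete.
\end{proposition}
\begin{proof}
Let $r$ be least such that some $r$ elements have no common $\sigma$-neighbour. This exists because the sink is empty, and $r\geq 2$ because $\sigma$ is reflexive. Apply Lemma~\ref{lem:decouple} to the star with $r$ outward edges, with $U$ its set of leaves. We obtain a separable $W$ and elements $a_1,\ldots,a_r$ such that
\begin{equation}
\label{eq:cover}
\text{for every } y\in B \text{ there is } i \text{ with } (y,a_i)\in W.
\end{equation}
Enlarge $W$ so that it is \textbf{maximal} among separable sets.

For $z\in B^n$ and pairs $p_1,\ldots,p_s$, let $[p_1,\ldots,p_s]^z$ assert that
\[ \{(z_a,z_b):(a,b)\in W\}\cup\{p_1,\ldots,p_s\} \]
is not separable. By Corollary~\ref{cor:definable}, this is definable in terms of $z$ and the pairs. It behaves as a clause, in two senses.
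\begin{enumerate}
\item[(i)] For every $z$, it holds if some $p_i$ is in $\sigma$.
\item[(ii)] For $z=(1,\ldots,n)$, it holds iff some $p_i$ is outside $W$, by the maximality of $W$.
\end{enumerate}

We suppress the parameter $z$ and write $u_i:=z_{a_i}$. Define
\[ L:=\{y:\sigma(y,u_i)\text{ for all }i\leq r-2\},\quad T:=\{y\in L:\sigma(y,u_r)\},\quad F:=\{y\in L:\sigma(y,u_{r-1})\}. \]
By the choice of $r$, both $T$ and $F$ are non-empty, for every $z$. So $\Delta:=T\times F$ satisfies (M1). For a pair $\alpha$, define a relation $S^\alpha$ on $L$ by
\[ S^\alpha(y,y')\ :\iff\ \exists w\in L\ \ \big[(y,u_{r-1}),\,(w,u_{r-1}),\,\alpha\big]\ \wedge\ \big[(w,u_r),\,(y',u_r)\big]. \]
Let $D:=\{y\in L:\forall\alpha\ S^\alpha(y,y)\}$. By (i), we have $T\subseteq D$, using a witness $w\in F$, and $F\subseteq D$, using a witness $w\in T$. Also by (i), if $\alpha$ is a loop then $S^\alpha=L^2$, using a witness $w\in T$.

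Let $Q^\alpha$ be the transitive closure of the restriction of $S^\alpha\cap(S^\alpha)^{-1}$ to $D$. That restriction is reflexive and symmetric, so its transitive closure is its $n$-fold composition, which is definable. Thus (M2) holds. For $\delta=(t,t')\in\Delta$, let $X$ and $Y$ be the classes of $t$ and $t'$ in $\bigcap_\alpha Q^\alpha$. These are definable and satisfy (M3).

For (M4), take $z=(1,\ldots,n)$ and any $\alpha\in W$. Note that $W$ is disjoint from $\sigma$. By (\ref{eq:cover}), every $y\in L$ therefore has $(y,a_{r-1})\in W$ or $(y,a_r)\in W$. Put $K:=\{y\in L:(y,a_{r-1})\in W\}$, so that $T\subseteq K$ and $F\cap K=\emptyset$. Suppose that $y\in K$ and that $w$ witnesses $S^\alpha(y,y')$. By (ii), the first clause gives $(w,a_{r-1})\notin W$, whence $(w,a_r)\in W$. The second clause then gives $(y',a_r)\notin W$, whence $y'\in K$. So $K$ is closed under $S^\alpha$, and no element of $T$ is $Q^\alpha$-equivalent to an element of $F$.
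\end{proof}

\section{One orbit and two}
\label{sec:orbits}

\subsection{Vertex-transitive digraphs}

A digraph $\mathcal H=(H;E)$, possibly with loops, is \emph{primitive} if some relational power of $E$ is full. Equivalently, it is strongly connected and aperiodic. We count a loop as a directed cycle.

\begin{corollary}
\label{cor:digraphs}
Let $\mathcal H$ be a vertex-transitive digraph with at least one edge. If $\mathcal H$ is primitive and $E$ is not full, then $\QCSP(\mathcal H)$ is Pspace-complete. Otherwise, $\QCSP(\mathcal H)$ is in P if $\mathcal H$ retracts to a directed cycle, and is NP-complete if it does not.
\end{corollary}
\begin{proof}
Suppose that $\mathcal H$ is primitive and $E$ is not full. Choose a maximal definable equivalence relation $\theta$ such that $E':=\theta\circ E\circ\theta$ is not full; equality is a candidate. The components of the bipartite graph of $E'$ give two partitions $A_1,\ldots,A_q$ and $A'_1,\ldots,A'_q$ of $H$, with $E'\subseteq\bigcup_i A_i\times A'_i$. All their blocks are unions of $\theta$-classes. If $q=1$, then Lemma~\ref{lem:linked} and Proposition~\ref{prop:nae} give the result.

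Assume that $q\geq 2$. The equivalence relation $\theta_1$ with classes $A_i$ is definable. If $\theta_1=\theta$, then the $A'_i$ are also the $\theta$-classes, and $E$ permutes these classes, contrary to primitivity. So $\theta_1$ is strictly larger than $\theta$, and $\theta_1\circ E\circ\theta_1$ is full. Hence some vertex has an in-neighbour in its own $\theta_1$-class. This property is definable, so every vertex has it. It follows that $A_i\subseteq A'_i$ for all $i$, and so $A_i=A'_i$. Then $\mathcal H$ is disconnected, a contradiction.

The case in which $E$ is full is trivial, so suppose that $\mathcal H$ is not primitive. All in-degrees and out-degrees are equal, so the components of $\mathcal H$ are strongly connected. Thus $\mathcal H$ is disconnected or has period at least two. In either case, $H$ splits into at least two classes that are permuted by $E$. Within a connected component of an input, the class of one variable then determines the classes of all the others. The input is therefore false if some universal variable is not the first variable of its component. If there is no such variable, transitivity lets us make every variable existential. So $\QCSP(\mathcal H)$ has the complexity of $\CSP(\mathcal H)$. For a digraph without sources or sinks, the CSP is in P if the core is a disjoint union of directed cycles, and is NP-complete otherwise \cite{BKN}. The components of $\mathcal H$ are isomorphic, so its core is connected.
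\end{proof}

For example, every connected reflexive vertex-transitive graph, other than a clique, has a Pspace-complete QCSP.

\subsection{Primitive groups}

A transitive permutation group is \emph{primitive} if it preserves no equivalence relation other than equality and the full relation. This covers all $2$-transitive groups and all transitive groups of prime degree. A \emph{Mal'tsev} operation satisfies $m(x,y,y)=m(y,y,x)=x$.

\begin{corollary}
If the automorphism group of $\B$ is primitive, then $\QCSP(\B)$ is in P when $\B$ has a Mal'tsev polymorphism, and is Pspace-complete otherwise.
\end{corollary}
\begin{proof}
Tractability under a Mal'tsev polymorphism is proved in \cite{BBCJK}. The algebra $(B;\sPol(\B))$ is simple, has surjective basic operations and has no proper subalgebra. By Szendrei's theorem \cite{Szendrei}, such an algebra is quasiprimal, is affine, or is isomorphic to an algebra term equivalent to a matrix power of a unary permutational algebra. In the first two cases it has a Mal'tsev term operation. In the third, we may identify $B$ with a power $U^m$ so that each component of each operation depends on just one component of one argument. The elements with a prescribed first component then form a dictated set, and Proposition~\ref{prop:nae} applies.
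\end{proof}

\subsection{Two orbits}
\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $G:=\mathbb Z_{2n}$, regard $B=[n]$ as a subset of $G$, and let $G'=\{g':g\in G\}$ be a disjoint copy of $G$. For $g\in G$ and $a\in B$, write $g\cdot a:=(g+a)'$. The template $\widehat\B$ has domain $G\cup G'$. It has a relation $\widehat R$ for each relation $R$ of $\B$, and one further ternary relation $I$. Each of these contains all tuples whose first entry is in $G'$. For $g\in G$, we put
\begin{align*}
\widehat R(g,y_1,\ldots,y_k)&\iff (y_1,\ldots,y_k)=(g\cdot a_1,\ldots,g\cdot a_k)\text{ for some }(a_1,\ldots,a_k)\in R,\\
I(g,x,y)&\iff y=g\cdot a\text{ for some }a\in B\text{ such that }x\notin g+(B\setminus\{a\}).
\end{align*}
Translating $G$ and $G'$ simultaneously gives automorphisms, so there are at most two orbits. In an atom, we call the variable in the position of $g$ the \emph{anchor}, that in the position of $x$ the \emph{source}, and those in the positions of the $y$s the \emph{values}.

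Let $\phi$ be an equality-free input for $\QCSP(\widehat\B)$. Each relation stays satisfied when entries from $G$ are replaced by entries from $G'$. We may therefore confine Existential to $G'$, and then discard the atoms with existential anchors. For the remaining atoms, Universal wins in each of the following cases.
\begin{enumerate}
\item[(a)] Some value is a universal variable. He plays $0$ throughout.
\item[(b)] Some value $y$ is quantified before its anchor. He plays a $g\in G$ with $y\notin g\cdot B$.
\item[(c)] Some variable is a value for two different anchors. He plays these as $0$ and $n$, and the sets $0\cdot B$ and $n\cdot B$ are disjoint.
\end{enumerate}
Suppose that none of these occurs. For each anchor $g$, form a sentence $\phi_g$ over $\B$ from the atoms anchored at $g$. Its variables are their values, and their universal sources other than $g$, quantified as in $\phi$. It contains $R(\overline y)$ for each atom $\widehat R(g,\overline y)$. It also contains $x=y$ for each atom $I(g,x,y)$ in which $x$ is a universal variable other than $g$.

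We claim that $\phi$ is true iff every $\phi_g$ is true. If Universal plays $g$ as $0$ and its other universal sources in $B$, then a winning strategy for $\phi$ yields one for $\phi_g$. Conversely, Existential may treat the anchors separately, by (c). She knows the move at $g$ before she plays any of its values, by (b). If $g\in G'$, there is nothing to satisfy. If $g\in G$, she reads a universal source $x$ as $b$ when $x=g+b$ with $b\in B$, and as $1$ otherwise. When her strategy for $\phi_g$ answers $a$, she plays $g\cdot a$. This satisfies all atoms anchored at $g$. In particular, a source that is existential, or is $g$ itself, never lies in $g+B$, and so imposes no restriction. This proves the claim. The conjunction of the $\phi_g$, with their variables renamed apart, gives the reduction to $\QCSP(\B)$.

In the other direction, take an equality-free input $\psi$ for $\QCSP(\B)$. Prefix it with a new $\forall g$, and replace each atom $R(\overline y)$ by $\widehat R(g,\overline y)$. Replace each original quantifier $\forall x$ by $\forall\tilde x\,\exists x$, adding the atom $I(g,\tilde x,x)$. None of (a), (b) and (c) occurs in the resulting sentence $\phi$, and $\phi_g$ is equivalent to $\psi$.
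\end{proof}

\end{document}
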